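# Compatible metrics and closed hypersurfaces with a given Weingarten operator

Claude

*Autonomous unpublished manuscript*

## Abstract

The pencils of metrics that underlie compatible Poisson brackets of hydrodynamic type are applied to the global uniqueness problem for the Weingarten operator. We prove that:

— a closed real-analytic surface in $E^3$ of any genus other than one is determined by its Weingarten operator, and so is every smooth ovaloid with nowhere dense umbilics;

— in every dimension, the same holds for closed analytic or strictly convex hypersurfaces with generically distinct principal curvatures and Gauss map of nonzero degree, and it fails in degree zero;

— on a closed manifold of nonzero Euler characteristic, no nonzero analytic Dubrovin–Novikov bracket is compatible with a nonlocal bracket having a Riemannian metric.

## 1 Introduction

In 1933 Finikov and Gambier [1] studied pairs of surfaces with the same lines of curvature and the same principal curvatures. Let $X:M^n\to E^{n+1}$ be an immersion with unit normal $N$. Its Weingarten operator $S$ is defined by
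$$dN=dX\circ S .$$
The question is whether two immersions of $M$ with the same $S$ must be congruent. The induced metrics are not assumed to agree.

Locally the answer is no. Quadrics, moulding surfaces and many others can be deformed with $S$ fixed [1]. Bryant [2] described the convex set of all local realizations of a given operator. Ferapontov [3], [4] showed that the deformable surfaces are governed by an integrable system, and identified the deformations with pencils of compatible Poisson brackets of the type introduced by Dubrovin and Novikov [5].

Much less is known about closed surfaces. Simon, Vrancken, Wang and Wiehe [6] proved uniqueness for ovaloids with nowhere dense umbilics under an additional hypothesis: either the area forms of the Gauss images also agree, or one ovaloid is a surface of revolution (see also [7]). We know of no result covering all such ovaloids, or surfaces of higher genus. For comparison, in the global Bonnet problem the metric and the mean curvature are given. They determine a closed surface of genus zero [8], but not a torus [9].

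Our main result is that **a closed real-analytic surface of genus other than one is determined by its Weingarten operator alone**. It follows from an identity valid for smooth closed hypersurfaces of any dimension: if two of them have the same $S$, with generically simple spectrum, then the set where their metrics coincide carries the whole total curvature.

In sect. 2 we show that the two metrics lie in a compatible pencil. In sect. 3 we derive the identity by giving the parameter of the pencil imaginary values. The uniqueness theorems are proved in sect. 4, and sect. 5 gives examples showing the role of their hypotheses. Sect. 6 contains the consequences for Poisson brackets.

Throughout, $n\ge2$, manifolds are connected, and all objects are $C^\infty$ unless stated otherwise.

## 2 Compatibility of two metrics with a common Codazzi tensor

Given Riemannian metrics $g,\tilde g$ on $M^n$, put $\rho^i_j=\tilde g^{is}g_{sj}-\delta^i_j$ and consider the pencil
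$$g_t^{ij}=(1-t)g^{ij}+t\t\tilde g^{ij}=(\delta^i_s+t\rho^i_s)\,g^{sj},\qquad 0\le t\le1. \tag{1}$$
The operator $\rho$ is self-adjoint, so its eigenvalues $\rho_1,\dots,\rho_n$ are real. Following Mokhov [10], we call $g$ and $\tilde g$ *compatible* if the coefficients $b^{ij}_k=-g^{is}\Gamma^j_{sk}$ and the curvature tensor $R^{ij}_{kl}$ of $g_t$ are affine functions of $t$. We regard $R^{ij}_{kl}$ as an operator on bivectors, equal to the identity for the unit sphere.

A self-adjoint operator field $S$ is a *Codazzi tensor* of a metric if, for all vector fields $v,w$,
$$\nabla_v(Sw)-\nabla_w(Sv)=S[v,w]. \tag{2}$$

**Theorem 1.** *Let $S$ be a Codazzi tensor of both $g$ and $\tilde g$, with $n$ distinct eigenvalues on a dense set $U\subset M$. Then $g$ and $\tilde g$ are compatible, and $S$ is a Codazzi tensor of every $g_t$.*

**Remark.** For surfaces, and for hypersurfaces admitting curvature line coordinates, this linearity is known [1]–[4]. Here no such coordinates are needed, and $\rho$ may have multiple eigenvalues.

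*Proof of Theorem 1.* By continuity it is enough to work near a point of $U$. Choose a $g$-orthonormal frame with $Se_i=k_ie_i$, and let $\omega^i$ be the dual coframe. This frame is also $\tilde g$-orthogonal, so
$$\rho e_i=\rho_ie_i,\qquad g_t(e_i,e_i)=1/\eta_i,\qquad \eta_i=1+t\rho_i .$$
For the Levi-Civita connection of $g$ write
$$\nabla_{e_i}e_j=\sum_l\Gamma^l_{ij}e_l,\qquad \Gamma^l_{ij}=-\Gamma^j_{il},\qquad a_{jl}=\Gamma^l_{jj}.$$
There is no summation over repeated indices in this proof.

The difference $D=\tilde\nabla-\nabla$ of the two Levi-Civita connections is a symmetric tensor. Subtracting the two equations (2) gives $D(v,Sw)=D(w,Sv)$. Hence $D(e_i,e_j)=0$ for $i\ne j$. For $m\notin\{i,j\}$ the equations $(\tilde\nabla_{e_m}\tilde g)(e_i,e_j)=0$ therefore become
$$e_m\rho_i=0\quad(m\ne i),\qquad\quad (\rho_i-\rho_j)\Gamma^j_{mi}=0\quad(m,i,j\text{ distinct}). \tag{3}$$

Define a connection $\nabla^t$ by
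$$\nabla^t_{e_i}e_j=\nabla_{e_i}e_j\quad(i\ne j),\qquad\quad
\eta_j\nabla^t_{e_j}e_j=\sum_{l\ne j}\eta_la_{jl}\,e_l-\tfrac12(e_j\eta_j)\,e_j . \tag{4}$$
The torsion and equation (2) involve only the derivatives $\nabla_{e_i}e_j$ with $i\neq j$. So $\nabla^t$ is torsion-free and satisfies (2).

The equation $(\nabla^t_{e_m}g_t)(e_i,e_j)=0$ follows from (3) when $m\notin\{i,j\}$, and from (4) when $m\in\{i,j\}$. Thus $\nabla^t$ is the Levi-Civita connection of $g_t$, and $S$ is a Codazzi tensor of $g_t$. By (4), each $\eta_i\nabla^t_{e_i}e_j$ is affine in $t$, which means that $b^{ij}_k$ is affine in $t$.

It remains to consider the curvature. A Codazzi tensor with simple spectrum forces $R^t(e_i,e_j)e_l=0$ for $l\ne i,j$ (see the Appendix). The curvature operator of $g_t$ is therefore diagonal in the basis $e_i\wedge e_j$. Its eigenvalues are the sectional curvatures
$$K_{ij}(t)=\eta_j\,\omega^i\big(\nabla^t_{e_i}\nabla^t_{e_j}e_j-\nabla^t_{e_j}\nabla^t_{e_i}e_j-\nabla^t_{[e_i,e_j]}e_j\big).$$
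We evaluate the three terms in turn.

Since $e_i\eta_j=0$, the factor $\eta_j$ passes through $\nabla^t_{e_i}$. By (4), the first term equals
$$\eta_i\,e_ia_{ji}+\tfrac12a_{ji}\,e_i\eta_i+\tfrac12a_{ij}\,e_j\eta_j-\sum_{l\ne i,j}\eta_la_{il}a_{jl}.$$
The field $\nabla^t_{e_i}e_j$ is independent of $t$ and has no $e_j$-component. So the second term is $\eta_j$ times a function independent of $t$.

The $e_j$-component of $[e_i,e_j]$ is $a_{ji}$. So the third term is $-\eta_ia_{ji}^2$ plus $\eta_j$ times a function independent of $t$.

Altogether,
$$K_{ij}(t)=\eta_i\,(e_ia_{ji}-a_{ji}^2)+\tfrac12a_{ji}\,e_i\eta_i+\tfrac12a_{ij}\,e_j\eta_j-\sum_{l\ne i,j}\eta_la_{il}a_{jl}+\eta_jC_{ij}, \tag{5}$$
where $C_{ij}$ does not depend on $t$. This expression is affine in $t$, and Theorem 1 is proved.

## 3 Imaginary values of the spectral parameter: the integral formula

Let $dV$ be the volume form of $g$, and let
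$$\Omega=\{p\in M:\ \rho(p)\ne0\}$$
be the open set where the two metrics differ. For even $n$, write the Euler form of $g$ as $\mathcal E\,dV$. The function $\mathcal E$ is a universal constant multiple of
$$\delta^{k_1\dots k_n}_{i_1\dots i_n}R^{i_1i_2}_{k_1k_2}\cdots R^{i_{n-1}i_n}_{k_{n-1}k_n},$$
so it depends only on the tensor $R^{ij}_{kl}$. If $M$ is closed, then $\int_M\mathcal E\,dV=\chi(M)$ [11].

**Theorem 2.** *Suppose that $\Omega$ has compact closure.*

*1. Let $S$ be a Codazzi tensor of all the metrics (1), and let each of them satisfy the Gauss equation*
$$R^{ij}_{kl}=\kappa\,(S^i_kS^j_l-S^i_lS^j_k),\qquad \kappa=\pm1 . \tag{6}$$
*Then $\displaystyle\int_\Omega\det S\;dV=0$.*

*2. Let $n$ be even, and let all the metrics (1) have the same tensor $R^{ij}_{kl}$. Then $\displaystyle\int_\Omega\mathcal E\,dV=0$.*

*Proof of Theorem 2.* Passing to a double cover if necessary, we may assume that $M$ is oriented. Put $f=\det S$ in the first case and $f=\mathcal E$ in the second. In both cases $f$ does not depend on $t$. Consider
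$$F(t)=\int_\Omega f\,dV_t=\int_\Omega f\,\prod_{i=1}^n(1+t\rho_i)^{-1/2}\,dV, \tag{7}$$
where $dV_t$ is the volume form of $g_t$.

*Step 1: $F$ is constant on $[0,1]$.* In the second case this is Chern's transgression formula [11]. The Euler forms of $g_t$ and $g$ differ by the differential of a form supported in $\overline\Omega$.

In the first case we use the usual argument for the rigidity of secondary invariants of flat bundles (cf. [12]). Let $v_1,\dots,v_n$ be any local oriented $g$-orthonormal frame. Then $(1+t\rho)^{1/2}v_i$ is a $g_t$-orthonormal frame. Let $\omega^{ij}$ be its connection forms, and let $\sigma^i$ be the components in this frame of the vector-valued 1-form $S$. Equations (2) and (6) read
$$d\sigma^i+\sum_j\omega^{ij}\wedge\sigma^j=0,\qquad d\omega^{ij}+\sum_k\omega^{ik}\wedge\omega^{kj}=\kappa\,\sigma^i\wedge\sigma^j ,$$
and $\sigma^1\wedge\dots\wedge\sigma^n=\det S\,dV_t$.

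Denote $\partial/\partial t$ by a dot and the covariant exterior derivative by $d^\nabla$. The equations above give
$$d^\nabla\sigma^i=0,\qquad d^\nabla\dot\omega^{ij}=\kappa\,(\dot\sigma^i\wedge\sigma^j+\sigma^i\wedge\dot\sigma^j).$$
A change of the frame $v_i$ does not depend on $t$, so $\dot\omega^{ij}$ and $\sigma^i$ transform as tensors. Hence the $(n-1)$-form
$$\Xi=\sum\varepsilon_{i_1\dots i_n}\,\dot\omega^{i_1i_2}\wedge\sigma^{i_3}\wedge\dots\wedge\sigma^{i_n}$$
is globally defined. It is supported in $\overline\Omega$, and
$$d\Xi=2\kappa\sum\varepsilon_{i_1\dots i_n}\,\dot\sigma^{i_1}\wedge\sigma^{i_2}\wedge\dots\wedge\sigma^{i_n}
=2\kappa\,(n-1)!\;\frac{\partial}{\partial t}\big(\det S\,dV_t\big).$$
By Stokes' theorem, $F'(t)=0$.

*Step 2: $F$ vanishes.* Choose $\delta\in(0,1)$ with $\delta|\rho_i|<1$ everywhere on $M$. Let $\Delta$ be the complex plane with the rays $(-\infty,-\delta]$ and $[\delta,\infty)$ removed.

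For $t\in\Delta$, none of the numbers $1+t\rho_i$ lies in $(-\infty,0]$. With the principal branch of each square root, the last integral in (7) defines a holomorphic function on $\Delta$. This function is constant on $[0,\delta)$ by Step 1. Since $\Delta$ is connected, it is constant on all of $\Delta$.

Now take $t=\sqrt{-1}\,\tau$ with $\tau$ real. The eigenvalues $\rho_i$ are real, so
$$\Big|\prod_i(1+t\rho_i)^{-1/2}\Big|=\prod_i(1+\tau^2\rho_i^2)^{-1/4}\le1 .$$
At every point of $\Omega$ at least one $\rho_i$ is nonzero, and this product tends to $0$ as $\tau\to\infty$. By dominated convergence,
$$\int_\Omega f\,dV=F(0)=\lim_{\tau\to\infty}F(\sqrt{-1}\,\tau)=0 .$$
Theorem 2 is proved.

**Remark.** The spectral parameter of [3] corresponds to $\lambda=1/t$, and the limit $t\to\infty$ is the flat member of the pencil. If $\rho$ has eigenvalues of both signs, this limit cannot be reached through real $t$, because $g_t$ degenerates on the way. The imaginary axis avoids all such degenerations, whatever the rank, signature and singularities of $\rho$.

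## 4 Closed hypersurfaces which are determined by the Weingarten operator

For a closed hypersurface with Gauss map $N:M\to S^n$,
$$\int_M\det S\,dV=\deg N\cdot\operatorname{vol}(S^n).$$
By Hopf's theorem, $\deg N=\chi(M)/2$ when $n$ is even. A closed strictly convex hypersurface has degree one.

**Theorem 3.** *Let $X,\tilde X$ be immersions of a closed manifold $M^n$ into $E^{n+1}$ with the same Weingarten operator $S$, and let $g,\tilde g$ be the induced metrics. Suppose that the open set $U$ on which the principal curvatures are pairwise distinct is dense. Then*
$$\int_{\{g=\tilde g\}}\det S\;dV=\deg N\cdot\operatorname{vol}(S^n). \tag{8}$$
*If $\deg N\ne0$, then $X$ and $\tilde X$ differ by an isometry of $E^{n+1}$ in each of the following cases:*

*1. Both immersions are real-analytic.*

*2. The function $\det S$ does not change sign and is nonzero on a dense set.*

*3. The set $U$ is connected, its complement has measure zero, and no line of curvature in $U$ contains an arc along which all the other principal curvatures are constant.*

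In the analytic case $U$ is dense as soon as it is nonempty. For surfaces, $U$ is empty only for the round sphere, which is itself determined by $S$ up to reparametrization. Since $\deg N=1-\operatorname{genus}(M)$, we obtain the following.

**Corollary.** *A closed oriented real-analytic surface in $E^3$ of genus different from one is determined, among analytic surfaces, by its Weingarten operator. A smooth ovaloid with nowhere dense umbilics is determined by its Weingarten operator among all smooth surfaces.*

*Proof of Theorem 3.* The operator $S$ is a Codazzi tensor of both $g$ and $\tilde g$, and both metrics satisfy (6) with $\kappa=1$. By Theorem 1, $S$ is a Codazzi tensor of every $g_t$, and $R^{ij}_{kl}$ is affine in $t$. This tensor takes the same value at $t=0$ and $t=1$, so (6) holds for all $t$. Theorem 2 gives $\int_\Omega\det S\,dV=0$, which is (8).

An immersion is determined up to congruence by its metric and its Weingarten operator. So in each case it suffices to prove that $\rho\equiv0$. Note that (8) and $\deg N\neq0$ imply that the set $Z=\{\rho=0\}$ has positive measure.

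*Case 1.* An analytic tensor vanishing on a set of positive measure vanishes identically.

*Case 2.* If the open set $\Omega$ were nonempty, the integral of $\det S$ over it would be nonzero.

*Case 3.* We use the notation of sect. 2. Let $Z_1$ be the set of points of $U$ at which all the $\rho_i$ and all the $d\rho_i$ vanish. The differential of a smooth function vanishes at almost every point of its zero set. Since $Z\cap U$ has positive measure, $Z_1$ is nonempty. It is closed in $U$, and we claim that it is also open.

Take $p\in Z_1$, and let $\ell$ be a short integral curve of $e_i$ through $p$. Fix $j\ne i$. By (3), $\rho_j=0$ along $\ell$. Again by (3),
$$e_i(e_j\rho_j)=[e_i,e_j]\rho_j=a_{ji}\,e_j\rho_j .$$
This is a linear homogeneous equation with zero initial value at $p$, so $e_j\rho_j=0$ along $\ell$.

Since $K_{ij}(t)=k_ik_j$ does not depend on $t$, the coefficient of $t$ in (5) vanishes. Along $\ell$ this leaves
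$$\rho_i\,(e_ia_{ji}-a_{ji}^2)+\tfrac12a_{ji}\,e_i\rho_i=0 .$$
Multiplying by $2a_{ji}$, we get
$$e_i(\rho_ia_{ji}^2)=2a_{ji}\cdot\rho_ia_{ji}^2 .$$
Hence $\rho_ia_{ji}^2=0$ along $\ell$, for every $j\ne i$.

On the other hand, the Codazzi equation gives $e_ik_j=(k_j-k_i)a_{ji}$. By hypothesis, the points where some $a_{ji}$ with $j\neq i$ is nonzero are dense in $\ell$. Therefore $\rho_i=0$ along $\ell$, and so $e_i\rho_i=0$ there too. Together with (3), this shows that $\ell\subset Z_1$.

Thus $Z_1$ is invariant under the local flows of $e_1,\dots,e_n$. Compositions of these flows fill a neighbourhood of $p$, so $Z_1$ is open. As $U$ is connected, $Z_1=U$, and $\rho\equiv0$ by continuity. Theorem 3 is proved.

**Remark.** For even $n$, cases 1 and 3 also hold for hypersurfaces of the sphere and of hyperbolic space, with $\chi(M)\ne0$ in place of $\deg N\ne0$. If $c$ is the ambient curvature, then $K_{ij}=c+k_ik_j$ is again the same for both metrics. The proof is unchanged, except that part 2 of Theorem 2 replaces part 1.

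## 5 Closed hypersurfaces which are not determined by the Weingarten operator

The following constructions are of classical type (cf. [1], [2], [6], [7]). They show the role of the hypotheses of Theorem 3.

**Example 1: degree zero.** Let $Y\subset E^n$ be an ellipsoid with distinct axes and centre at the origin. Take it so small that it lies in the unit ball and all its principal curvatures exceed $1$. Denote its points by $y$ and its unit normal by $m(y)$.

For $|s|<1/2$ put
$$\theta=u+s\sin2u,\qquad \nu=(\cos\theta,\sin\theta),\qquad R=3+\cos2u,$$
and define a plane curve $\gamma_s(u)$ by $d\gamma_s=R\,d\nu$. This curve is closed, because $\nu(u+\pi)=-\nu(u)$ and $R(u+\pi)=R(u)$. The formula
$$X_s(u,y)=\big(\gamma_s(u)+y_1\nu(u),\ y_2,\dots,y_n\big)$$
defines an analytic embedding of $S^1\times S^{n-1}$ into $E^{n+1}$, with unit normal $(m_1\nu,m_2,\dots,m_n)$.

On $TY$, the Weingarten operator of $X_s$ is that of $Y$. On $\partial_u$, it is multiplication by $m_1/(R+y_1)$. It is therefore independent of $s$, and its spectrum is simple on a dense set. However, the volume of $X_s$ is
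$$\int (R+y_1)\,\theta'(u)\,du\,dV_Y=(6\pi+2\pi s)\operatorname{vol}(Y).$$
So these hypersurfaces are pairwise noncongruent. The condition $\deg N\ne0$ is needed in every dimension, and tori are a real exception in the Corollary.

**Example 2: cylindrical bands.** Take a smooth convex surface consisting of two caps joined by a band of a circular cylinder. Lengthening the band does not change $S$. Here $\det S=0$ on $\Omega$, in agreement with (8). Thus, in the smooth category, a hypothesis such as 2 or 3 is needed even in degree one.

**Example 3: open sets of umbilics.** Near a pole of a convex surface of revolution, write the distance from the axis as $r(z)$, where $z$ is the sine of the angle between the normal and the axis. The principal curvatures are $1/r'(z)$ and $z/r(z)$.

Choose a smooth odd function $r\not\equiv z$ with $r'>0$ and $r(z)=z$ for $z\ge1/4$. The resulting surface closes up as a unit sphere with one modified cap. For $1\le c\le2$, the function $c\,r(z/c)$ defines another such ovaloid.

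The map $z\mapsto cz$ between the modified caps preserves the principal directions and curvatures. Extend it to a diffeomorphism of the spherical parts, where $S$ is the identity. We obtain ovaloids with the same $S$. They are noncongruent, since the widths of their nonumbilic regions are proportional to $c$. So the density of $U$ cannot be dropped.

We do not classify the tori which fail to be determined by $S$. In particular, we do not know whether all analytic examples are moulding surfaces, as in Example 1.

## 6 Compatible Poisson brackets on closed manifolds

Consider a nonlocal operator of hydrodynamic type,
$$A^{ij}=g^{ij}\frac d{dx}+b^{ij}_ku^k_x+\sum_\alpha\kappa_\alpha\,(S_\alpha)^i_ku^k_x\Big(\frac d{dx}\Big)^{-1}(S_\alpha)^j_lu^l_x ,\qquad \kappa_\alpha=\pm1,$$
with $\det g^{ij}\ne0$. By [13], it is Hamiltonian precisely when the following conditions hold:

— $b^{ij}_k=-g^{is}\Gamma^j_{sk}$, where $\Gamma$ is the Levi-Civita connection of $g$;

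— the $S_\alpha$ are commuting Codazzi tensors of $g$;

— $R^{ij}_{kl}=\sum_\alpha\kappa_\alpha\big((S_\alpha)^i_k(S_\alpha)^j_l-(S_\alpha)^i_l(S_\alpha)^j_k\big)$.

The bracket of constant curvature $K\neq 0$ [14] has a single nonlocal term, with $S=\sqrt{|K|}\,\mathrm{Id}$ and $\kappa=\operatorname{sign}K$.

Let
$$B^{ij}=\rho^{ij}\frac d{dx}+c^{ij}_ku^k_x$$
be a local Hamiltonian operator, whose leading coefficient may be indefinite or degenerate. It is compatible with $A$ if $A+tB$ is Hamiltonian for all $t$.

**Theorem 4.** *Let $M$ be closed, let the metric $g$ of $A$ be Riemannian, and let $B$ be compatible with $A$.*

*1. If $\chi(M)\ne0$, then $\rho^{ij}$ vanishes on a set of positive measure. In particular, if $B$ is real-analytic, then $B=0$.*

*2. If $A$ is a bracket of constant curvature $K\ne0$, then $B=0$. Consequently, every bracket of constant curvature compatible with $A$ is a constant multiple of $A$.*

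*Proof of Theorem 4.* Multiplying $B$ by a small constant, we may assume that $g^{ij}+t\rho^{ij}$ is positive definite for $0\le t\le1$. The operators $A+tB$ all have the same nonlocal part. Hence these metrics have the same curvature tensor $R^{ij}_{kl}$, and the $S_\alpha$ are Codazzi tensors of each of them.

If $\chi(M)\ne0$, then $n$ is even, and part 2 of Theorem 2 gives
$$\int_{\{\rho=0\}}\mathcal E\,dV=\chi(M)\ne0 .$$
So the zero set of $\rho$ has positive measure. In the case of constant curvature, part 1 of Theorem 2 gives $|K|^{n/2}\operatorname{vol}(\Omega)=0$, so $\Omega$ is empty.

When $\rho\equiv0$ we also have $c^{ij}_k=0$, because the Levi-Civita connection is determined by the metric. Finally, if $\tilde A$ has constant curvature $\tilde K$ and is compatible with $A$, apply statement 2 to the local operator $B=\tilde A-(\tilde K/K)A$. Theorem 4 is proved.

**Remark.** Statement 2 is in sharp contrast with the local situation, where brackets of constant curvature form compatible families of dimension $(n+1)(n+2)/2$ [15]. For a pair of local brackets on a closed flat manifold, the integrands in Theorem 2 vanish identically, and our method gives no information.

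## 7 Appendix: curvature in the eigenframe of a Codazzi tensor

The statement used in sect. 2 is a special case of a theorem of Derdziński and Shen [16]. We include a proof.

Let $S$ be a Codazzi tensor with distinct eigenvalues $k_i$ and orthonormal eigenvectors $e_i$, and put $R_{ijlm}=g(R(e_i,e_j)e_l,e_m)$. We must show that $R_{ijlm}=0$ whenever $i,j,l$ are distinct.

Applying $d^\nabla$ to (2) shows that the cyclic sum of $R(v,w)Sz$ vanishes. Together with the first Bianchi identity, this gives
$$R_{ijlm}+R_{jlim}+R_{lijm}=0,\qquad k_lR_{ijlm}+k_iR_{jlim}+k_jR_{lijm}=0 .$$
For distinct $i,j,l$ it follows that
$$(R_{ijlm},\,R_{jlim},\,R_{lijm})=c\,(k_i-k_j,\ k_j-k_l,\ k_l-k_i), \tag{9}$$
where $c$ is unchanged by cyclic permutations of $i,j,l$.

If $m\in\{i,j,l\}$, one entry on the left of (9) vanishes by skew-symmetry, so $c=0$.

Otherwise, apply (9) to the indices $(j,i,m,l)$. By the symmetries of the curvature tensor, the left-hand side stays the same. So it also equals $c'(k_j-k_i,\ k_i-k_m,\ k_m-k_j)$ for some $c'$. Comparing the first two entries, we get $c'=-c$ and
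$$c\,(k_i+k_j-k_l-k_m)=0 .$$
A cyclic permutation of $i,j,l$ gives $c\,(k_j+k_l-k_i-k_m)=0$. Subtracting, we find $c\,(k_i-k_l)=0$, so again $c=0$.
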